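\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the rank of scattered linear sets in $\PG(2,q^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Blokhuis and Lavrauw, a scattered $\F_q$-linear set of $\PG(r-1,q^n)$ has rank at most
$\lfloor rn/2\rfloor$. The linear sets of pseudoregulus type attain this bound for even $r$, and other
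constructions attain it whenever $rn$ is even. It is proved here that the bound is not always attained:
if $n$ is a sufficiently large prime and $q$ is large with respect to $n$, then $\PG(2,q^n)$ contains no
scattered $\F_q$-linear set of rank $(3n-1)/2$. The proof shows that a determinantal variety attached to
such a linear set has an absolutely irreducible component defined over $\F_q$.
\end{abstract}

\section{Introduction}

Let $U$ be a $k$-dimensional $\F_q$-subspace of $\F_{q^n}^r$, $n\ge2$. The points $\la u\ra_{q^n}$,
$0\ne u\in U$, form an \emph{$\F_q$-linear set of rank $k$} of $\PG(r-1,q^n)$. The linear set and the subspace
are \emph{scattered} if $U\cap\lambda U=\{0\}$ for all $\lambda\in\F_{q^n}\setminus\F_q$.

\begin{theorem}[\cite{BlLa}]\label{t:BL}
A scattered $\F_q$-linear set of $\PG(r-1,q^n)$ has rank at most $\lfloor rn/2\rfloor$.
\end{theorem}

On a line the bound is attained by $\{(x,x^q)\mid x\in\F_{q^n}\}$. This gives the linear set of pseudoregulus
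type, whose projecting configurations and sublines were described by Csajb\'ok and Zanella \cite{CsZa}.
Direct sums settle every even $r$, and by \cite{BlLa,BBL,BGMP,CMPZ} the bound is attained whenever $rn$ is even.
For $rn$ odd the basic case is the plane, since an extremal example there yields one for every odd $r\ge3$
by taking direct sums. Rank $7$ is attained in $\PG(2,q^5)$ for infinitely many $q$ \cite{BCMT}. Scattered
linear sets of rank $n+2$ in $\PG(2,q^n)$ are constructed in \cite{LLMT}, where further extremal examples
with $rn$ odd are asked for; see also \cite[Remark 4.4]{BPZ}. The recent constructions from an auxiliary field
\cite{GiNe,Gi} concern $r$ large with respect to $n$. The result of this paper is that the bound can fail to be sharp.

\begin{theorem}\label{t:main}
For every sufficiently large prime $n$ there is a $q_0(n)$ such that, for $q\ge q_0(n)$, every scattered
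$\F_q$-linear set of $\PG(2,q^n)$ has rank at most $(3n-3)/2$.
\end{theorem}

The columns of a matrix over $\F_{q^n}$ are a basis of a scattered subspace if and only if its kernel contains no
vector of rank weight one or two. So Theorem \ref{t:main} excludes codes allowed by the Singleton bound.

\begin{corollary}
For such $n$ and $q$ there is no $\F_{q^n}$-linear rank-metric code of length $(3n-1)/2$, redundancy $3$ and
minimum distance $3$.
\end{corollary}

No explicit threshold for $n$ is obtained, and the exact maximum rank remains open.

The use of the Lang--Weil estimate follows Menichetti \cite{Me} and Bartoli and Zhou \cite{BaZh}. There the
variety is a hypersurface. Here it has codimension two, and its components are controlled by their degrees and
by the additive structure of $\Z_n$.

In Section \ref{s:locus} the variety is introduced, and its components are divided into broad and narrow ones
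according to the length of their Frobenius orbits.
Section \ref{s:test} bounds the order of a form along the translates of a subvariety.
Section \ref{s:one} describes the broad components of multidegree one.
In Sections \ref{s:slices} and \ref{s:full} the narrow components are shown to be sparse.
The proof is completed in Section \ref{s:end} by a connectedness argument and a congruence.

\section{The degeneracy locus}\label{s:locus}

Let $n$ be an odd prime, $k=(3n-1)/2$, and let $U$ be a scattered $k$-dimensional subspace of $\F_{q^n}^3$.
Let $K$ be the algebraic closure of $\F_q$, and let $U_K\subset(K^3)^n$ be the $k$-dimensional space spanned by
the vectors $(u^{q^i})_{i\in\Z_n}$, $u\in U$. The elements of $\Z_n$ are called \emph{sites}. For
$\lambda\in X=(\PP^1_K)^n$, with $\lambda_i=(a_i:b_i)$, define
\[
 M(\lambda)\colon U_K^2\to (K^3)^n,\qquad (x,y)\mapsto(b_ix_i-a_iy_i)_i .
\]
This is a $3n\times(3n-1)$ matrix. Its signed maximal minors form a vector $v=(v_i)_i$ with $vM=0$. The three
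entries of $v_i$ have degree $2$ in $\lambda_i$ and $3$ in every other variable. Let $Z$ be the scheme $v=0$.
Its components have codimension at most two, and they are \emph{invariant}, that is, stable under the diagonal
action of $\PGL(2,K)$.

The map $\varphi$ given by $\varphi(\lambda)_{i+1}=\lambda_i^q$ is the Frobenius map of an $\F_q$-structure on
$X$ and $Z$. Its fixed points are the points $(\mu^{q^i})_i$ with $\mu\in\F_{q^n}\cup\{\infty\}$. Since $U$ is
scattered, only $q+1$ of them lie in $Z$. In particular $v\ne0$, and by symmetry $v_i\ne0$ for all $i$.
The degrees of the components of $Z$ are bounded in terms of $n$. So for $q\ge q_0(n)$ the Lang--Weil estimate
\cite{LaWe} gives
\begin{equation}\label{e:H}
 \text{no component of $Z$ is fixed by $\varphi$.}
\end{equation}

\emph{From now on assume that \eqref{e:H} holds for a sequence of triples $(n,q,U)$ with $n\to\infty$.}
A contradiction will prove Theorem \ref{t:main}. All objects depend on $n$, and subsequences are taken without
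mention. \emph{Bounded} means $O(1)$, a set of sites is \emph{dense} if it has $\gg n$ elements, and
\emph{almost all} means all but a proportion $o(1)$. A set $A\subseteq\Z_n$ is \emph{regular} if
$|A|\to\infty$ and $|A-A|=O(|A|)$. Dense sets are regular, and so is any positive proportion of a regular set.

\begin{lemma}\label{l:pollard}
Let $A,B\subseteq\Z_n$, where $|A|$, $|B|$ and $|B-A|$ have the same order of magnitude $N\to\infty$. For every
$\delta>0$ there are at least $\min(n,|A|+|B|)-\delta N$ elements $y$ with $|B\cap(A+y)|\gg N$.
\end{lemma}
\begin{proof}
Pollard's theorem \cite{Po} states that $\sum_y\min(t,|B\cap(A+y)|)\ge t\min(n,|A|+|B|-t)$ for
$1\le t\le\min(|A|,|B|)$. Take for $t$ a small multiple of $N$. The terms smaller than $\theta N$ contribute $O(\theta N^2)$.
\end{proof}

\subsection{Bases and supports}

Let $Y\subset X$ be irreducible of codimension $c$. A $c$-set $J$ of sites is a \emph{basis} of $Y$ if the
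projection of $Y$ which forgets the coordinates in $J$ is dominant. Its degree is $d_J(Y)$, and $d_J(Y)=0$ if
$J$ is not a basis. The bases form a matroid, dual to the algebraic matroid of the coordinates. Their union is
the \emph{support} of $Y$, the set of variables on which $Y$ depends. For any set $J$, the \emph{section at $J$}
of a variety or form is obtained by regarding the coordinates outside $J$ as generic constants, and passing to
the algebraic closure of the field they generate.

If $c=2$, the support $T$ is partitioned into \emph{classes}, and the bases are the pairs taken from different
classes. Throughout, $T_1$ is a largest class and $T_0=T\setminus T_1$. For $i\in T$, letting $\lambda_i$ vary
freely turns $Y$ into a hypersurface $\pi_i(Y)$, whose support is $T$ minus the class of $i$.

An invariant hypersurface of multidegree $(d_i)$ is homogeneous of degree $\frac12\sum d_i$ in the affine chart
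$b_i=1$, so $\sum d_i$ is even. If it is irreducible, then it is a \emph{diagonal} $\lambda_i=\lambda_j$ or its
support has at least four elements.

In this chart the kernel of $M$ is that of $y\mapsto(\lambda_iy_i)_i\bmod U_K$, a $(k+1)\times k$ matrix of linear
forms on $K^n/\la(1,\ldots,1)\ra$. Thus $Z$ comes from a determinantal subscheme of $\PP^{n-2}$, and $\deg Y$
will denote the degree in $\PP^{n-2}$.

\begin{lemma}\label{l:sigma}
Fix $\kappa\ge1$. There is an irreducible $\Sigma\subset X$ of codimension $\kappa(\kappa+1)$ on which
$\dim\ker M\ge\kappa$, and whose $\varphi$-orbit has length prime to $n$. Every regular set contains a basis of $\Sigma$.
\end{lemma}
\begin{proof}
By \cite[Theorem 14.4]{Fu}, applied over $\F_q$, the locus $\dim\ker\ge\kappa$ in $\PP^{n-2}$ carries an
$\F_q$-rational cycle of codimension $\kappa(\kappa+1)$ whose degree is given by Giambelli's formula
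\[
 \prod_{i=0}^{\kappa-1}\frac{(k+1+i)!\;i!}{(k-\kappa+i)!\,(\kappa+1+i)!}.
\]
This is prime to $n$, because $2(k+j)\equiv 2j-1\not\equiv0 \pmod n$ for bounded $j$. Hence some orbit occurring
in the cycle has length prime to $n$, which gives $\Sigma$.

A power of $\varphi$ prime to $n$ fixes $\Sigma$, so its matroid is invariant under translations and has no loops.
A nonempty proper flat $F$ differs from $F+y$ for $y\neq0$, so $F\cap(F+y)$ has smaller rank than $F$. If $A$ is
regular, so is $A\cap(A+y)$ for some $y\ne0$. If $A$ contained no basis, boundedly many such steps would give a
regular set of rank zero, which is impossible.
\end{proof}

Thus a set containing only boundedly many disjoint bases of $\Sigma$ meets a regular set $A$ in $o(|A|)$ sites.
Note also that in a translation invariant matroid of rank two every pair is a basis, since $n$ is prime.

\subsection{Broad and narrow components}

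\begin{proposition}\label{p:CM}
The scheme $Z$ is Cohen--Macaulay of pure codimension two, $d_{ij}(Z)=9$ for all $i\ne j$, and $\deg Z=(9n^2-1)/8$.
\end{proposition}
\begin{proof}
Suppose that the entries of $v$ have a nonconstant greatest common divisor $f$. Its degree is the same in all
variables, is even, and is at most two; so it is two. An irreducible factor with orbit length prime to $n$ has the
same property, so it equals $f$, against \eqref{e:H}. Hence all orbits have length divisible by $n$, and the
factors are diagonals.

Take $\Sigma$ for $\kappa=1$. It lies in no diagonal, so it is a component of $Z$, and $w=v/f$ vanishes on
$\Sigma$ and on $\varphi(\Sigma)\neq\Sigma$. This gives two zeros of $w$ in the section at $\{i,j\}$. But there
$w_i\ne0$ is linear in $\lambda_j$ alone and $w_j\ne0$ is linear in $\lambda_i$ alone, a contradiction.
So $Z$ has codimension two, and the rest follows from \cite[Theorem 14.4]{Fu}.
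\end{proof}

A component of $Z$ is \emph{broad} if its orbit length $m$ is prime to $n$, and \emph{narrow} if its orbit length
has the form $nm$. In both cases its \emph{weight} is $m$ times its multiplicity in $Z$, and is at most $9$.
The \emph{conjugates} of a variety are its images under the powers of $\Phi=\varphi^n$; they have the same bases.
By \eqref{e:H}, $\Phi$ fixes no broad component. Let $\tau=\varphi^N$, where $N\equiv1\pmod n$ and $9!\mid N$.
The \emph{translates} of $Y$ are the varieties $Y+j=\tau^j(Y)$. Broad components are fixed by $\tau$.

Let the $Y_a$ represent the broad orbits, with weights $c_a\ge2$, and put $d_a(x)=d_{0x}(Y_a)\ge1$. Let $e(x)$ be
the contribution of the narrow components to $d_{0x}(Z)$. Then
\begin{align}
 \sum_a c_ad_a(x)+e(x)&=9\qquad(x\ne0),\label{e:nine}\\
 \sum_a c_a\deg Y_a+n\sum_{Y}\operatorname{weight}(Y)\deg Y&=\frac{9n^2-1}{8},\label{e:deg}
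\end{align}
where $Y$ runs over representatives of the narrow orbits. By \eqref{e:deg} there is a broad orbit, so $e(x)\le7$.

For a narrow component, each $x\neq0$ is the difference of at most nine ordered bases. Hence $|T_0||T|\le9n$,
and $|T_0|\le3\sqrt n$. Similarly,
\begin{equation}\label{e:heavy}
 \parbox{0.85\textwidth}{if $R$ is of the form $\pi_l(Y)$, $Y$ narrow, for a dense set of sites $l$, then $R$ has bounded support.}
\end{equation}
Indeed, the translates of $R$, the sites in their supports and the choices of $l$ give distinct pairs consisting of
a component and an ordered basis. There are at most $9n^2$ such pairs.

\section{Forms vanishing on many translates}\label{s:test}

In this section $Y$ and $Y'$ are invariant irreducible varieties of codimension two. Call $Y$ \emph{special} if
$Y=D\cap(D+x)$ for a diagonal $D$. Its \emph{types} are the pairs $\pm s$ such that $Y$ lies in a diagonal
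$\lambda_i=\lambda_{i+s}$. Call $Y$ \emph{structured} if $T_0$ is bounded, $|T_1|\to\infty$, and the equation
$a+b=c+d$ has $\gg|T_1|^3$ solutions in $T_1$.

\begin{definition}
A \emph{test system} consists of a bounded nonempty set $W$ of sites and a bounded list of varieties $Y_j$ of
codimension two, each having a basis in $W$, with weights $\omega_j>0$ such that $\sum\omega_j\ge1.8\,|W|$ and
\begin{equation}\label{e:test}
 \sum_j\omega_j\ord_j f\le\sum_{l\in W}\deg_l f
\end{equation}
for every nonzero multihomogeneous form $f$ on the section of $X$ at $W$. Here $\ord_jf$ is the largest order of
$f$ along a component of the section of $Y_j$.
\end{definition}

\begin{proposition}\label{p:test}
In each of the following cases there is a test system consisting of translates of the given varieties.
\begin{enumerate}[(i)]
\item $Y$ has bounded support and is not special.
\item $Y$ and $Y'$ are special and have no common type.
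\item $|T|\to\infty$, $Y$ is not structured, and each $x\ne0$ is the difference of at most nine ordered bases of $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) and (ii). By Dirichlet's approximation theorem, after multiplying all sites by a unit the supports consist of
integers of size $o(n)$. Translate them so that the largest element of each is $0$. Let $W_m$ be the set of sums
of $m$ elements of the supports. Its size grows at most polynomially in $m$, so $|W_m|\ge0.9|W_{m+1}|$ for some
bounded $m$. Take $W=W_{m+1}$ and the translates by the elements of $W_m$, with weight $2$ in (i) and $1$ in (ii).

Consider $R=\pi_l(Y+l)$, with support $S$. If another translate $Y+j$ lies in $R$, it has a site $i\notin S$, and
then $R=\pi_i(Y+j)$. So $R$ has order one along it, and $S$ is the complement of a class in $T+j$.
There is at most one such $j$. Otherwise $T$ would contain three distinct translates of $S$ with disjoint
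complements, and two of them would contain $\max T$. If there is such a $j$ and $\deg R=1$, then $Y$ is special.
In case (ii), $R$ is a diagonal and contains no translate of $Y'$. The same holds with $Y$ and $Y'$ exchanged.

It is claimed that $\sum\omega_j\ord_jf\le2\deg f$ for every nonzero polynomial $f$ in the affine coordinates.
Use induction on the largest site $l$, and let $f_\alpha\lambda_l^\alpha$ be the leading term of $f$ in $\lambda_l$.
Along the members not involving $l$, the order of $f_\alpha$ is at least that of $f$. If $f$ has order $\mu$ along
a member with largest site $l$, then its Hasse derivative $f_\alpha$ has order at least $\beta=\max(\mu-\alpha,0)$
there. So $R^\beta$ divides $f_\alpha$. Remove these factors and apply the induction hypothesis. After accounting
for the order lost along the other members, $2\deg f$ exceeds their share by at least $2\alpha+2\beta\ge2\mu$ in
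case (i), and by at least $2\alpha+\beta+\beta'\ge\mu+\mu'$ in case (ii). This proves the claim.

All members are cones, so each homogeneous part of $f$ has at least the orders of $f$. After applying
$\lambda\mapsto1/\lambda$ if necessary, some nonzero part has degree at most $\frac12\sum\deg_lf$. This gives \eqref{e:test}.

(iii) If $|T_0|\to\infty$, split $T$ into two unbounded unions of classes $A$ and $B$. Otherwise put $A=T_0$,
$B=T_1$. Choose $t\ne t'\in A$ and $t_1,\ldots,t_{18}\in B$ at random. With probability $1-o(1)$:
\begin{enumerate}[(a)]
\item $t+t_a-t_b$ and $t'+t_a-t_b$ are not in $T$, for $a\ne b$;
\item each of $t_a\pm(t-t')$ is outside $T$ or in the class of $t_a$;
\item $B+t-t'\not\subseteq T$.
\end{enumerate}
In the first case, if $\alpha$ is drawn from one part and $\beta,\beta'$ from the other, the hypothesis on
differences shows that $\alpha+\beta-\beta'\in T$ has probability $O(1/|A|+1/|B|)$. This gives all three assertions.
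In the second case $a+b=c+d$ has $o(|B|^3)$ solutions in $B$. This gives (a) by the Cauchy--Schwarz inequality, and
(c) because $B$ is not a union of boundedly many progressions; (b) holds because $T_0$ is bounded.

Let $W$ consist of $0$, $u=t-t'$ and the sites $i_a=t-t_a$. Take the $36$ varieties $Y-t_a$ and $Y-t_a+u$, with
weight one. By (a) and (b), every component of the section of either variety is given by an equation
$\lambda_{i_a}=\text{const}$ and a curve in the $(\lambda_0,\lambda_u)$-plane. For fixed $a$ the two constants are
different, since they come from distinct translates of $\pi_{t_a}(Y)$. The $36$ curves are distinct too, since the
hypersurfaces $\pi_{i_a}$ of these varieties have distinct supports. Indeed, at most one translation maps the
support of $\pi_{t'}(Y)$ to that of $\pi_t(Y)$. It is not $u$, by (c), and with probability $1-o(1)$ it is none of the
$u+t_a-t_b$.

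Choose one component for each variety. A general $(1,1)$-curve in that plane meets the $36$ curves at distinct
parameter values. Let $\lambda_{i_a}$ be the M\"obius function of the parameter which takes the two constants at
the two corresponding values, and a general value at one fixed general parameter. The resulting curve has degree
one in every coordinate, is not contained in $f=0$, and meets the $36$ components in distinct points.
This gives \eqref{e:test}, and $36=1.8\cdot20$.
\end{proof}

\section{Components of multidegree one}\label{s:one}

In this section $Y$ is a broad component with $d_{0x}(Y)=1$ for almost all $x$. Write $d_{ij}=d_{ij}(Y)$, and let
$R_l$ be the irreducible equation of $\pi_l(Y)$. It has degree $d_{lm}$ in $\lambda_m$. If $d_{lm}=1$, then $Y$ is the
only component of $R_l=R_m=0$ with basis $\{l,m\}$, and it has multiplicity one there, since these equations are
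linear in $\lambda_m$ and $\lambda_l$ respectively.

\begin{proposition}\label{p:nobump}
It holds $d_{ij}=1$ for all $i\ne j$.
\end{proposition}
\begin{proof}
Suppose $d_{0x}\ge2$. The first multiple of $x$ at which $d=1$ gives sites $i,j,i'$ with $d_{ij},d_{ji'}\ge2$ and
$d_{ii'}=1$. Almost all sites belong to $L=\{l\mid d_{li}=d_{lj}=d_{li'}=1\}$. Put $R=(R_l)_{l\in L}$, and let $Q_i$ be the
two-dimensional space spanned over $K(X)$ by $R$ and $\partial R/\partial\lambda_i$. Define $Q_j$ and $Q_{i'}$ similarly.

In the section at $\{i,j\}$ the $R_l$ are bilinear forms vanishing on a scheme of length at least two. They span
a pencil, so $Q_i=Q_j$. In the same way $Q_j=Q_{i'}$. This space therefore depends neither on $\lambda_i$ nor on
$\lambda_{i'}$, so the $R_l$ span a pencil also in the section at $\{i,i'\}$. Its base scheme has length two, and
$Y$ accounts for length one. Hence there is an invariant irreducible $Y'\ne Y$ of codimension two on which all
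$R_l$, $l\in L$, vanish.

No $l\in L$ lies in the support $T$ of $Y'$. Otherwise $\pi_l(Y')=\pi_l(Y)$, so $\{l,m\}$ is a basis of $Y'$ for
an $m\in L$ with $d_{lm}=1$, and $Y'=Y$.

Given boundedly many translates of $Y'$ and boundedly many sites, almost every $R_l$ vanishes on the former and has
degree one in the latter. Two such forms have only two common zeros in the section at a pair, and one of them is on
$Y$. So no two translates of $Y'$ have a common basis. Equivalently,
\begin{equation}\label{e:unique}
 \text{each $x\ne0$ is the difference of at most one ordered basis of $Y'$.}
\end{equation}
In particular $Y'$ is not special. A test system of translates of $Y'$ would give $1.8|W|\le|W|$, so $Y'$ is
structured by Proposition \ref{p:test}.

Choose $t\in T_0$ and distinct $t_1,t_2\in T_1$ with $x_a=t_a-t\notin T_0-T_0$. By \eqref{e:unique},
$T_0\cap(T+x_a)=\emptyset$ and $(T_0+x_a)\cap T=\{t_a\}$. Thus $(T+x_a)\setminus T$ has at least $|T_0|$ elements,
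exactly $|T_0|-1\ge1$ of which lie in $T_0+x_a$. So it contains a basis of $Y'+x_a$, and the coordinates in $T$ are
algebraically independent on $Y'+x_a$.

Take the section at $\{t,t_1,t_2,z\}$, where $z=t+x_1+x_2$. Take $f=R_l$ of degree one in these variables and
vanishing on $Y'$, $Y'+x_1$ and $Y'+x_2$. Give $\lambda_t$ one of the constant values that it takes on $Y'$. Then
$f=gf'\ne0$, where $g$ is the equation of the corresponding fibre of $Y'$. As $g$ involves $\lambda_{t_1}$ and
$\lambda_{t_2}$, the factor $f'$ depends only on $\lambda_z$ and has degree at most one. By the algebraic independence,
$g$ vanishes on no component of the section of $Y'+x_a$, so $f'$ does. Hence the sections of the hypersurfaces
$\pi_t(Y')+x_1$ and $\pi_t(Y')+x_2$ share the component $f'=0$. This is impossible, since they are irreducible with
distinct supports.
\end{proof}

The next proof uses a degeneration in the manner of Brion \cite{Br}, and Hamidoune's method of atoms \cite{Ham}.

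\begin{proposition}\label{p:one}
It holds $\deg Y=(n^2-1)/8$. An irreducible variety $Y_0\ne Y$ of codimension two lies in $\pi_l(Y)$ for at most
$\sqrt n+1$ sites $l$.
\end{proposition}
\begin{proof}
Under a product of $n$ Borel subgroups, $Y$ degenerates to the union of all the varieties $b_i=b_j=0$. So the
multilinear forms vanishing on $Y$ form a space of dimension at most $n+1$. The $R_l$ are invariants of
$\mathrm{SL}(2,K)$. Hence the forms $a_lR_l$ satisfy the same linear relations as the forms $b_lR_l$, and the two
families span independent spaces. Let $U'\subset K^n$ be the space of these relations and $E=U'^\perp$. Then $2\dim E\le n+1$.

The pair $((a_lR_l)_l,(b_lR_l)_l)$ solves
\begin{equation}\label{e:sys}
 b_lx_l=a_ly_l\quad(l\in\Z_n),\qquad (x,y)\in E^2,
\end{equation}
and it determines $\lambda_l$ whenever $R_l\ne0$. So $2\dim E=n+1$, the map $X\dashrightarrow\PP(E^2)$ is birational,
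and \eqref{e:sys} has a one-dimensional solution space for general $\lambda$. It follows that the maximal minors of the
$n\times(n-1)$ matrix defined from $U'$, as $M$ was from $U_K$, are the $R_l$ up to constants. Their zero scheme has
all $d_{ij}=1$, so it is $Y$. Its degree is $\binom{(n+1)/2}{2}$, and off $Y$ the solution of \eqref{e:sys} is unique up to scalars.

For $A\subseteq\Z_n$ let $E_A$ consist of the vectors of $E$ supported in $A$, and put $\psi(A)=|A|-2\dim E_A$.
This function is submodular and translation invariant, and $\psi(A)\equiv|A|\pmod2$. Moreover $\psi(A)\ge1$ for
$1\le|A|\le n-2$. Otherwise \eqref{e:sys} would have a nonzero solution in $E_A^2$ along a hypersurface with support
in $A$. The forms $R_l$, $l\notin A$, would vanish there, although they are irreducible with support of size $n-1$.

Let $A$ be the set of $l$ with $R_l\ne0$ on $Y_0$. Along $Y_0$ the solution lies in $E_A^2$ and determines the
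coordinates in $A$. So $2\dim E_A-1\ge|A|-2$ and $E_A\ne0$. If the proposition fails, there is therefore a set $A$ with
\[
 \psi(A)=1,\qquad |A|\ge2,\qquad n-|A|>\sqrt n+1 .
\]
Take a smallest one, and choose $y\ne0$ maximizing $|A\cap(A+y)|$. This $y$ also maximizes the intersection of the
complements, which by averaging has at least two elements. Submodularity gives $\psi(A\cap(A+y))=1$, so
$|A\cap(A+y)|=1$ by minimality. Thus distinct translates of $A$ share at most one site, and $|A|\le\sqrt n+1$.

Since $|A|$ is odd, there are distinct $a,b,c\in A$. Submodularity gives $\psi(A')=1$ for $A'=A\cup(A+b-a)$, and then
$\psi(A'\cap(A+c-a))=1$. But the last set is $\{c,\,b+c-a\}$, which has even size.
\end{proof}

\section{Restriction to hypersurfaces of bounded support}\label{s:slices}

A narrow component is \emph{full} if its support contains almost all sites. Such a component contributes at least
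$(2-o(1))|T_0|$ times its weight to the average of $e$. Since $e\le7$, it has weight one and lies in a diagonal $D^*$,
and the support of every narrow component in another orbit misses at least $n/5$ sites.
If there is no full component, all narrow supports miss $\gg n$ sites, and conditions involving $D^*$ are void.

A \emph{wall} is a hypersurface $\pi_l(Y)$ of bounded support, with $Y$ narrow. A \emph{slice} $P$ is an intersection of
boundedly many walls with disjoint supports, such that $P\not\subseteq Z$. If $I$ is the union of these supports, then
$P=P_0\times(\PP^1)^{\Z_n\setminus I}$. Forms on $P$ are regarded as forms over $K(P_0)$ in the variables outside $I$, and
bases and sections in $P$ are understood accordingly. Write
\[
 v|_P=f_Pw,\qquad \gamma(l)=\deg_lf_P,
\]
where the entries of $w$ have no common factor.

\begin{lemma}\label{l:length}
Let $l,m\notin I$ be distinct sites with $\gamma(l)=\gamma(m)=\gamma$. In the section of $P$ at $\{l,m\}$, the part of
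$Z$ outside $f_P=0$ has length at most $9$, $5$ or $1$, according as $\gamma=0$, $\gamma=1$ or $\gamma\ge2$.
\end{lemma}
\begin{proof}
For $\gamma=0$ the length is $9$, as in Proposition \ref{p:CM}. For $\gamma=3$ the vector $w$ is constant. Let
$c=3-\gamma\in\{1,2\}$. If $w_l=w_m=0\ne w$ at some point, that value of $w$ annihilates $M$ on the whole section,
which forces $c=0$. So $w_l$ and $w_m$ have no common factor. Neither is zero, since $w_l=0$ would make $w$ independent
of $\lambda_l$. Their bidegrees are $(c-1,c)$ and $(c,c-1)$, so the length is at most $c^2+(c-1)^2$.
\end{proof}

The following remark will be used with this bound. If a component of $Z\cap P$ of codimension two in $P$ lies in two
components of $Z$, then it has multiplicity at least two. Otherwise the local ring of $Z$ there would be regular.

In each argument below, the slices involve at most $h$ sites, for a bounded $h$ which is known in advance. Take $\Sigma$ from
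Lemma \ref{l:sigma} with $\kappa=3h+1$. For $|I|\le h$, let $\Sigma^I$ be obtained from $\Sigma$ by letting the
coordinates in $I$ vary freely.

\begin{lemma}\label{l:persist}
The variety $\Sigma^I$ lies in a broad component $Y$. Let $P$ be a slice with support in $I$, and let $Y'$ be a component of
$Y\cap P$ containing $\Sigma^I\cap P$. A nonzero form on $P$ which misses the variables of a basis of $\Sigma$ disjoint from $I$
does not vanish on $\Sigma^I\cap P$. If $Y'$ has codimension two in $P$, then almost all pairs in any regular set are bases of $Y'$.
\end{lemma}
\begin{proof}
Changing one coordinate changes three rows of $M$, so $\Sigma^I\subseteq Z$. A narrow component lies in a hypersurface
involving at most $3\sqrt n$ variables, and $\Sigma$ does not, by Lemma \ref{l:sigma}. If $J$ is a basis of $\Sigma$ disjoint
from $I$, then $\Sigma^I\cap P$ dominates the projection of $P$ which forgets $J$. This gives the second assertion, and shows
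that $J$ contains a basis of $Y'$. So the sites in one class of $Y'$, together with those outside its support, form a
proportion $o(1)$ of any regular set.
\end{proof}

An irreducible factor of $f_P$ is \emph{wide} if the sites outside $I$ which it does not involve contain at most $h-|I|$
disjoint bases of $\Sigma$. The slice is \emph{good} if $f_P$ has no wide factor. The space $X$ is a good slice.

Fix a wall $D$ which is not a translate of $D^*$. It is a good slice, since the factors of $f_D$ are narrow components which
are not full. A \emph{copy} of $D$ is a translate of a conjugate of $D$. Let $P$ be a good slice made of copies of $D$.
A copy $D'$ with support disjoint from $I$ is \emph{covered} if $P\cap D'\subseteq Z$, and \emph{spoiled} if $P\cap D'$ is a
slice which is not good. In either case it is \emph{bad} for $P$. Let $\nu(l)$ be the number of spoiled copies involving
$l$, counted twice if $\Phi(D)=D$.

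\begin{lemma}\label{l:count}
The sites with $2\gamma(l)+\nu(l)\ge4$ contain no regular set.
\end{lemma}
\begin{proof}
Suppose that they contain a regular set $A$. One may assume that $\gamma$ is constant on $A$. It will be shown that, for almost all
$l,m\in A$, the length in Lemma \ref{l:length} is at least $2+\nu(l)+\nu(m)$. This is at least $10$, $6$ or $2$ in the three
cases, a contradiction.

Take $Y$ and $Y'$ from Lemma \ref{l:persist}. As $P$ is good, $Y'$ is not contained in $f_P=0$, so it has codimension two.
It lies in no wall with support disjoint from $I$. The same applies to $\Phi(\Sigma)$ and $\Phi(Y)\ne Y$. Together they
contribute at least $2$.

Let $D'$ be a spoiled copy involving $l$, and let $H\subset P\cap D'$ be given by a wide factor. It is not contained in $f_P=0$,
because a factor which is not wide has no wide factor after restriction to $D'$. For almost all $m\in A$ the pair $\{l,m\}$ is a
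basis of $H$, and distinct copies give distinct varieties $H$. So each spoiled copy involving $l$ or $m$ contributes at least $1$.

Every component of $Z$ containing $H$ is broad. Indeed, a narrow one which is not full misses some variable of the wide factor,
so it would contain $P\cap D'$. A full one is excluded because $H$ lies in no translate of $D^*$. So if $\Phi(D)=D$, then either
$\Phi(H)$ is a second such variety, or $H$ lies in two components of $Z$. In both cases $D'$ contributes at least $2$.
\end{proof}

A covered copy divides $f_P$. Hence, if all conjugates of $D+x$ are bad for $P$, they contribute at least $2$ to $2\gamma+\nu$
at each site of $D+x$.

\begin{proposition}\label{p:wall}
Let $D$ be a wall which is not a translate of $D^*$.
\begin{enumerate}[(i)]
\item For any wall $D'$, the variety $D\cap(D'+x)$ lies in $Z$ for only $o(n)$ values of $x$.
\item Components of $Z$ contained in $D$, whose supports are uniformly of size $o(n)$, involve only $o(n)$ sites altogether.
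\item No structured component $Y$ of $Z$ has $\pi_l(Y)=D$ for $l\in T_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For every good slice made of copies of $D$, some conjugate of $D$ has at least $(\frac12-o(1))n$ translates which are not bad.
Indeed, if $\Phi(D)=D$, each site lies in at least two copies, and by Lemma \ref{l:count} almost every site lies in at most one bad copy.
Otherwise $D$ is not a diagonal, so each site lies in at least eight copies, and almost every site lies in at most three bad ones.

(i) Suppose that these $x$ form a dense set. Let $P$ be good, and choose a conjugate $\Phi^j(D)$ as above. Since $\gamma\le1$ almost
everywhere, at least $(\frac12-o(1))n$ translates of $\Phi^j(D')$ do not divide $f_P$. By Lemma \ref{l:pollard}, some translate of
$\Phi^j(D)$ which is not bad meets $\gg n$ of them inside $Z$. Intersecting $P$ with it gives a good slice on which $\gg n$ further
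copies of $D'$ divide $f_P$, with a constant independent of $h$. Starting from $X$, this exhausts the $O(n)$ copies in a bounded
number of steps, a contradiction.

(ii) Suppose that they involve a dense set $S$, and choose one such component for each site of $S$. Build a good slice $P$ from
a large bounded number of copies, choosing each shift $x_a$ at random among at least $n/3$ that are not bad. An event of probability
$o(1)$ for independent uniform shifts still has probability $o(1)$. If enough copies are used, a dense set of sites $l$ lies in two of the
sets $S+x_a$, $S+x_b$. For almost all choices, each of the two corresponding components avoids the supports of the other walls of $P$.
So they give irreducible factors of $f_P$ involving $l$.

If these factors coincide, they are defined over $K$. The two components are then cut on their walls by one hypersurface $D'$.
If this happened with probability $\gg1$, some $D'$ would meet $\gg n$ copies of $D$ in components of $Z$. By \eqref{e:heavy} it would
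be a wall, against (i). So for some choice of $P$ one has $\gamma\ge2$ on a dense set, against Lemma \ref{l:count}.

(iii) Here $T_0$ is the support of $D$, and $n-|T|\gg n$. Call a set \emph{large} if it has $\gg|T|$ elements. The following claim will
be used twice.

\emph{Let $A\subseteq T_1$ and $B$ be large with $|B-A|=O(|T|)$, and let $z$ be a site. After replacing $A$ by another such set,
there is a large $S\subseteq B-A$ such that $z\notin T+y$ and $B\cap(T_1+y)$ is large for all $y\in S$.}

For small $\delta$, Lemma \ref{l:pollard} gives a set $S_0\subseteq B-A$ of at least $\min(n,|A|+|B|)-\delta|T|$ elements $y$ with
$B\cap(A+y)$ large. If $\delta|T|$ of them lie outside $z-T$, the claim holds. Otherwise $(z-S_0)\cap T_1$ has at least $|A|+|B|/2$
elements. By the Pl\"unnecke--Ruzsa inequalities \cite{TaVu} it can replace $A$. This can happen only boundedly often, which proves the
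claim. The same inequalities show that $B$ and $S$ are regular and that $|S-A|=O(|T|)$.

Let $g_y$ be the equation of a conjugate of $Y+y$ in its wall $D_y$, whose support is assumed disjoint from $T_0$. Suppose that some site
of $T_0$ is outside $T+y$. Then restricting to $D$ amounts to an algebraic extension of the coefficients of $g_y$. So every irreducible
factor of $g_y$ on $D\cap D_y$ involves all the variables in $(T_1+y)\setminus T_0$.

By the Balog--Szemer\'edi--Gowers theorem \cite{TaVu}, $T_1$ contains a large regular set $A$. Apply the claim with $B=A$ and $z\in T_0$,
obtaining $S_1$. Only $o(|T|)$ elements $x$ satisfy $T_1+x\subseteq T$. Otherwise, by the Cauchy--Davenport theorem, sums of boundedly many
of them would give $\min(n,2|T|)$ elements $x$ with $|T_1\cap(T_1+x)|\ge|T_1|-O(1)$, whereas these intersection sizes sum to $|T_1|^2$.
Discard those $x$ from $S_1$, and also the boundedly many for which supports of walls overlap.

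For $x\in S_1$, either $D\cap D_x\subseteq Z$, or the equation $g_0$ of $Y$ and $g_x$ are coprime on $D\cap D_x$, so that $g_0g_x$ divides $v$ there.
In the second case $\gamma\ge2$ on a regular subset of $T_1\cap(T_1+x)$, and this persists on smaller slices. By Lemma \ref{l:count}, every
such $D_x$ is bad for every good slice contained in $D$ whose support it avoids.

Now apply the claim with $B=S_1$ and $z=0$, obtaining $S_2$. Let $y\in S_2$ and $t\in T_0$, so that $t\notin T+y+t$. Suppose that
$D\cap D_{y+t}$ is a good slice. At almost every site of the regular set $(S_1\cap(T_1+y))+t$, the factors of $g_{y+t}$ contribute at least $2$ to
$2\gamma+\nu$. The bad copies $D_x$, $x\in S_1$, contribute a further $2$. This contradicts Lemma \ref{l:count}.
So every $D_{y+t}$ is bad for $D$.

Finally, take distinct $t,t'\in T_0$. The site $y+t+t'$ lies in both $D_{y+t}$ and $D_{y+t'}$. Hence the slice $D$ has $2\gamma+\nu\ge4$ on
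almost all of the regular set $S_2+t+t'$, a contradiction.
\end{proof}

\begin{corollary}\label{c:sparse}
The narrow components which lie in no translate of $D^*$ are not structured, and they contribute to $e(x)$ for only $o(n)$ values of $x$.
\end{corollary}
\begin{proof}
The first assertion is Proposition \ref{p:wall}(iii). A narrow component with dense support is structured, so the supports in question are
uniformly of size $o(n)$. Suppose that $\gg n^2$ pairs are bases of such components, and choose one component for each pair. By \eqref{e:heavy}
and Proposition \ref{p:wall}(ii), no hypersurface is a projection $\pi_l$ of these components for a dense set of $l$.

Choose $13$ sites $i$ and $4$ sites $l$ at random. With probability $\gg1$ all $52$ pairs $\{i,l\}$ have a chosen component. Except with probability
$o(1)$, each of these components involves only two of the $17$ sites, and their projections involving any given site are distinct. So in the section at these
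sites $v$ vanishes on $52$ varieties $\lambda_i=c_{il}$, $\lambda_l=c_{li}$, where the constants belonging to one site are distinct.

Since $v$ has degree at most three in each variable, each $\lambda_i$ can be given one of its four values $c_{il}$ so that $v$ remains nonzero.
Some $l$ is used four times, and then $v$ has four roots in $\lambda_l$, a contradiction.
\end{proof}

\section{Components of almost full support}\label{s:full}

\begin{proposition}\label{p:full}
There is no full component. Hence $e(x)=0$ for almost all $x$.
\end{proposition}
\begin{proof}
Suppose that there is one. Then $e(x)\ge4$ for almost all $x$. If every $d_a$ equals one almost everywhere, Proposition \ref{p:one} and \eqref{e:deg}
give $\sum c_a\equiv1\pmod n$, which is impossible. So by \eqref{e:nine} there are just two broad components, $Y$ and $\Phi(Y)$, and $e(x)=9-2d_{0x}(Y)$.
Thus $e(x)\in\{5,7\}$ for almost all $x$, and $e(x)=5$ on a dense set.

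Multiply the sites by a unit so that the translates of $D^*$ are the diagonals $D_x\colon\lambda_x=\lambda_{x+1}$. Let $g_x$ be the equation of the full
component in $D_x$, and let $\gamma$ refer to the slice $D_0$. By Corollary \ref{c:sparse}, for almost all $x$ the components counted by $e(x)$ lie in
$D_0$, $D_{-1}$, $D_x$ or $D_{x-1}$. Hence, for almost all $x$,
\begin{equation}\label{e:four}
 \text{one of }\ \gamma(x),\ \gamma(x+1),\ \gamma(-x),\ \gamma(1-x)\ \text{ exceeds }1,
\end{equation}
and one of them equals $1$ if $e(x)=5$. So both $\{\gamma\ge2\}$ and $\{\gamma=1\}$ are dense. Take $h=8$.

\smallskip
\emph{Step 1: principal factors.}
Let $Y'$ be a component of $Y\cap D_0$ or of $\Phi(Y)\cap D_0$ for which almost all pairs are bases. It lies in $f_{D_0}=0$, since otherwise $Y'$ and $\Phi(Y')$
would violate Lemma \ref{l:length} for $\gamma\ge2$. The other factors of $f_{D_0}$ miss a dense set, so $g_0$ vanishes on $Y'$. By Lemma \ref{l:persist},
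both broad components have such a $Y'$, and
\begin{equation}\label{e:deep}
 g_x\text{ vanishes on }\Sigma^I\cap D_x\text{ and on }\Phi(\Sigma)^I\cap D_x\qquad(|I|\le6).
\end{equation}
Restrict $g_x$ to one or two further diagonals, all supports being disjoint. If the result is nonzero, then by \eqref{e:deep} it has an irreducible factor involving
almost all variables. This \emph{principal factor} is unique, since $g_x$ has degree one on a dense set.

Let $S$ be the set of $x$ for which $g_0$ and $g_x$ have the same principal factor on $D_0\cap D_x$. Note that $S=-S$.

\smallskip
\emph{Step 2: almost every $x$ with $D_0\cap D_x\not\subseteq Z$ lies in $S$.}
Otherwise, by \eqref{e:four} and symmetry, there is a dense set of such $x\notin S$ for which $D_x$ has a site $l$ with $\gamma(l)\ge2$. The principal factor of $g_x$
defines a subvariety of $Z\cap D_0$ which is not contained in $f_{D_0}=0$, and $\{l,m\}$ is a basis of it for almost all $m$. Two such sites contradict Lemma \ref{l:length}.
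In particular, $S$ contains almost all $x$ with $\gamma(x)=1$, so $S$ is dense.

In the remaining steps $J$ is a random set of $\kappa(\kappa+1)$ sites taken from a dense set. With probability $1-o(1)$ it is a basis of $\Sigma$ and avoids all
the exceptional sets of size $o(n)$ that arise. The section of $\Sigma$ at $J$ then has a point $p$, and $p$ lies on no diagonal.

\smallskip
\emph{Step 3: $g_0$ has degree one in almost all variables.}
Suppose not. Apply Lemma \ref{l:pollard} to the sums of a site with $\gamma=1$ and a site where $g_0$ has degree one. This gives a dense set of $m$ with
$\deg_mg_0\ge2$, each having a dense set of $x$ with $\gamma(x)=1$ and $\deg_mg_x=1$. Take a random such $m$, take $J$ among these $x$, and consider the
section of $g_0$ at $J\cup\{m\}$.

For $x\in J$ one has $x\in S$, so the principal factor of $g_0$ on $D_x$ has degree one in each remaining variable of the section. Its cofactor is therefore a
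nonconstant form in $\lambda_m$ alone. These cofactors are proportional, by the uniqueness of the principal factor on $D_x\cap D_{x'}$. Put $\lambda_m$ equal to a common root.
Then $g_0$ becomes a constant multiple of $\prod_{x\in J}(\lambda_x-\lambda_{x+1})$, and the constant is nonzero because $g_0$ is irreducible.
But by \eqref{e:deep} this form vanishes at $p$, a contradiction.

\smallskip
\emph{Step 4: almost all $x$ lie in $S$.}
Consider the $x$ for which $S\cap(S+x)$ is dense, and take $J$ in that intersection. For almost all such $x$, the sections of $g_0$ and $g_x$ on $D_0\cap D_x$ at $J$
are multilinear, and they are proportional on each $D_y$, $y\in J$. The ratio $c$ is the same for all $y$, since they do not vanish on $D_y\cap D_{y'}$.
So $g_0-cg_x$ is a constant multiple of $\prod_{y\in J}(\lambda_y-\lambda_{y+1})$. It vanishes at $p$ by \eqref{e:deep}, so it is zero, and $x\in S$.
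Lemma \ref{l:pollard} now gives $|S|\ge\min(n,2|S|)-o(n)$, as required.

\smallskip
\emph{Step 5: the contradiction.}
Take $J$ in $\Z_n$, and work in the section at $J$. Each $l\in J$ gives two hyperplanes $D_l$ and $D_{l-1}$. Let $\Pi$ be the product of all their equations.
On these hyperplanes the forms $g$ are multilinear, proportional on double intersections, and nonzero on triple intersections. The ratios form a cocycle on the
boundary of a cross-polytope, which is simply connected. So after rescaling, the forms $g$ are the restrictions of a single multilinear form $G$.

By \eqref{e:deep}, $G$ vanishes at the two points obtained from $p$ by moving one coordinate $\lambda_l$ into $D_l$ or $D_{l-1}$. Hence $G(p)=0$. Say $\Sigma\subseteq Y$.
If $G$ does not vanish on $Y$, it cuts a divisor whose degree at each triple $\{l,m,m'\}\subseteq J$ is $d_{lm}(Y)+d_{lm'}(Y)+d_{mm'}(Y)\le6$. By Step 1, each of the
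six hyperplanes of the triple contributes at least one. So the whole divisor lies in $\Pi=0$, whereas $p$ does not. Thus $G$ vanishes on $Y$, and likewise on $\Phi(Y)$.

The scheme $G=\Pi=0$ is reduced, and $v$ vanishes on it. By the Koszul complex, $v_l=Gw_l+\Pi w_l'$ for $l\in J$, where $w'_l$ is multilinear and does not involve
$\lambda_l$. (The obstruction lies in $H^1$ of a line bundle of multidegree $(-1,0,\ldots,0)$, which is zero.) Some $w'_l$ is nonzero. Otherwise a nonzero value of
$v$ on $G=0$ would vanish at all sites of $J$. It would then annihilate $M$ on the whole section, giving $v_l=0$.

Both $Y$ and $\Phi(Y)$ lie in $w'_l=0$. So $\pi_l(Y)=\pi_l(\Phi(Y))$, and this hypersurface has degree one in some variable $\lambda_m$. By translation the equality
holds for every $l$. The map from $Y$ to its projection has the same degree for all $l$, so $\pi_m(Y)$ has degree one in $\lambda_l$.
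These two linear equations give $Y=\Phi(Y)$, a contradiction.

The last assertion of the proposition now follows from Corollary \ref{c:sparse}.
\end{proof}

\section{Proof of the main theorem}\label{s:end}

By Proposition \ref{p:full}, $\sum c_ad_a(x)=9$ for almost all $x$. Since $c_a\ge2$, there are two possibilities.
\begin{enumerate}[(a)]
\item All $c_a$ are divisible by $3$. Put $\ell=3$.
\item Case (a) does not hold, exactly one $c_a$ is odd, and for that orbit $d_a(x)=1$ for almost all $x$. Section \ref{s:one} applies to this orbit. Put $\ell=2$.
\end{enumerate}
In both cases \eqref{e:nine} gives, for every $x\ne0$,
\begin{equation}\label{e:mod}
 e(x)\equiv0\pmod\ell,\qquad \sum_{\ell\mid c_a}\frac{c_a}{\ell}\,d_a(x)\le3 .
\end{equation}
Call a narrow component \emph{relevant} if its weight is prime to $\ell$.

\begin{lemma}\label{l:connect}
There is no test system consisting of relevant components.
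\end{lemma}
\begin{proof}
Let $W$, $Y_j$, $\omega_j$ be one. Some power $\Phi'$ of $\Phi$, with exponent prime to $\ell$, fixes all $Y_j$ and their translates. Let $\mathcal R$ be a set of
representatives of the $\Phi'$-orbits on the broad components of weight divisible by $\ell$. The orbit of $Y_a$ contains at most $c_a/\ell$ of them.
Let $R_l$ be the equation of the direct image of the cycle $\sum_{Y\in\mathcal R}Y$ under the projection forgetting $\lambda_l$. By \eqref{e:mod} it has degree at most $3$ in each variable.
Apply \eqref{e:test} to $R_l$ and average over $l$. It follows that some member $Y_0$ of the system satisfies
\begin{equation}\label{e:first}
 \frac1n\sum_l\ord_{Y_0}R_l\le\frac{3}{1.8}=\frac53 .
\end{equation}

Let $T$ be the support of $Y_0$, so $|T|=o(n)$, and write $Y_0=Y_T\times(\PP^1)^{\Z_n\setminus T}$. Let $f$ be the product of the equations, over $K(Y_T)$, of the prime
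divisors of $Y_0$ which dominate $Y_T$ and lie in a member of $\mathcal R$. At a point with finite fibre, the multiplicity of a direct image is at least the sum of
the residue degrees of the points above it. Hence
\begin{equation}\label{e:second}
 \deg_lf\le\ord_{Y_0}R_l\qquad(l\notin T).
\end{equation}

Fix a basis $\{i,i'\}$ of $Y_0$. For almost all $x$ the following conditions hold:
\begin{itemize}
\item $W+x$ is disjoint from $T$, and no $Y_j+x$ involves $i$ or $i'$;
\item $e(l-i)=e(l-i')=0$ for $l\in W+x$;
\item in case (b), $Y_0\not\subseteq\pi_l(Y)$ for $l\in W+x$ and $Y$ in the orbit of odd weight.
\end{itemize}
The last condition comes from Proposition \ref{p:one}. For such an $x$, the generic fibre of $Y_0$ with $\lambda_{W+x}$ free is a product of lines, on which each
$Y_j+x$ cuts its section at $W+x$.

Let $\xi\in Y_0$ correspond to a component of this section; it has codimension two in $Y_0$. The local ring of $Z$ at $\xi$ is Cohen--Macaulay of dimension two, and
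$\xi$ lies on both $Y_0$ and $Y_j+x$. By Hartshorne's connectedness theorem \cite{Har}, some component $Y\ne Y_0$ of $Z$ contains a prime divisor of $Y_0$ through $\xi$.
This divisor involves a variable $\lambda_l$ with $l\in W+x$.

In the section at $\{i,i',l\}$, the curve $Y$ meets a line of $Y_0$ on which $\lambda_i$ and $\lambda_{i'}$ are constant, and does not contain it. So $\{i,l\}$ or
$\{i',l\}$ is a basis of $Y$, and $Y$ is broad. Also $Y_0\subseteq\pi_l(Y)$, so the weight of $Y$ is divisible by $\ell$. Applying a power of $\Phi'$, which may change $\xi$,
one can assume $Y\in\mathcal R$.

Thus $f$ vanishes on a component of the section of every $Y_j+x$, and \eqref{e:test} gives $\sum_{l\in W+x}\deg_lf\ge1.8|W|$. Averaging over $x$ and using
\eqref{e:first} and \eqref{e:second} yields $1.8-o(1)\le5/3$, a contradiction.
\end{proof}

\begin{lemma}\label{l:none}
There is no relevant component.
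\end{lemma}
\begin{proof}
No component is structured, by Corollary \ref{c:sparse} and Proposition \ref{p:full}. So by Proposition \ref{p:test} and Lemma \ref{l:connect}, all relevant components
are special, and any two have a common type. The set of types of a special variety has the form $\{\pm s\}$ or $\{\pm s,\pm2s\}$. Hence they all have a common type,
which may be taken to be $\pm1$.

Up to translation they are the varieties $\lambda_0=\lambda_1$, $\lambda_y=\lambda_{y+1}$ with $1\le y\le(n-1)/2$, and the variety $\lambda_0=\lambda_{1/2}=\lambda_1$.
Let $\mu(y)$ and $\mu_*$ be their weights if they are relevant components, and zero otherwise. Counting bases and using \eqref{e:mod},
\[
 \mu(x-1)+2\mu(x)+\mu(x+1)\equiv e(x)\equiv0\pmod\ell\qquad(2\le x\le(n-3)/2).
\]
At an $x$ with $e(x)=0$ all three terms vanish. So every $\mu(y)$ is divisible by $\ell$, and hence is zero. Then $\mu_*\equiv e(1)\equiv0\pmod\ell$, so $\mu_*=0$ as well.
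\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:none}, the contribution of the narrow components to \eqref{e:deg} is divisible by $\ell$. In case (a) this gives $3\mid(9n^2-1)/8$, which is false.
In case (b), Proposition \ref{p:one} gives
\[
 \frac{n^2-1}{8}\equiv\frac{9n^2-1}{8}\pmod2,
\]
which is false because $n$ is odd. So \eqref{e:H} cannot hold for arbitrarily large primes $n$. For such $n$ and $q\ge q_0(n)$ there is no scattered subspace of
dimension $(3n-1)/2$, and Theorem \ref{t:BL} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} S. Ball, A. Blokhuis, M. Lavrauw: Linear $(q+1)$-fold blocking sets in $\PG(2,q^4)$. Finite Fields Appl. 6 (2000).

\bibitem{BCMT} D. Bartoli, B. Csajb\'ok, G. Marino, R. Trombetti: Evasive subspaces. J. Combin. Des. 29 (2021); arXiv:2005.08401.

\bibitem{BGMP} D. Bartoli, M. Giulietti, G. Marino, O. Polverino: Maximum scattered linear sets and complete caps in Galois spaces. Combinatorica 38 (2018).

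\bibitem{BaZh} D. Bartoli, Y. Zhou: Exceptional scattered polynomials. J. Algebra 509 (2018).

\bibitem{BlLa} A. Blokhuis, M. Lavrauw: Scattered spaces with respect to a spread in $\PG(n,q)$. Geom. Dedicata 81 (2000).

\bibitem{BPZ} M. Borello, O. Polverino, F. Zullo: On the existence of linear rank-metric intersecting codes. arXiv:2604.02004.

\bibitem{Br} M. Brion: Multiplicity-free subvarieties of flag varieties. Contemp. Math. 331 (2003).

\bibitem{CMPZ} B. Csajb\'ok, G. Marino, O. Polverino, F. Zullo: Maximum scattered linear sets and MRD-codes. J. Algebraic Combin. 46 (2017).

\bibitem{CsZa} B. Csajb\'ok, C. Zanella: On scattered linear sets of pseudoregulus type in $\PG(1,q^t)$. Finite Fields Appl. 41 (2016).

\bibitem{Fu} W. Fulton: Intersection Theory, second edition. Springer, 1998.

\bibitem{Gi} A. Giannoni: Evasive subspaces, minimal rank-metric codes and subspace designs via auxiliary fields. arXiv:2611.08627.

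\bibitem{GiNe} A. Giannoni, A. Neri: A probabilistic construction of maximum $h$-scattered subspaces. arXiv:2610.32737.

\bibitem{Ham} Y. O. Hamidoune: An isoperimetric method in additive theory. J. Algebra 179 (1996).

\bibitem{Har} R. Hartshorne: Complete intersections and connectedness. Amer. J. Math. 84 (1962).

\bibitem{LaWe} S. Lang, A. Weil: Number of points of varieties in finite fields. Amer. J. Math. 76 (1954).

\bibitem{LLMT} S. Lia, G. Longobardi, G. Marino, R. Trombetti: Short rank-metric codes and scattered subspaces. arXiv:2306.01315.

\bibitem{Me} G. Menichetti: $n$-dimensional algebras over a field with a cyclic extension of degree $n$. Geom. Dedicata 63 (1996).

\bibitem{Po} J. M. Pollard: A generalisation of the theorem of Cauchy and Davenport. J. London Math. Soc. (2) 8 (1974).

\bibitem{TaVu} T. Tao, V. Vu: Additive Combinatorics. Cambridge University Press, 2006.

\end{thebibliography}

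\end{document}
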